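# The hydrodynamic limit of the Kuramoto–Vicsek model: convergence for analytic data and failure for smooth data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degond, Dimarco and Mac formally derived two hydrodynamic systems for rotating, aligning particles, assuming that the kinetic solutions exist and converge smoothly. We prove existence on an $\varepsilon$-independent time interval and convergence at rate $O(\varepsilon)$, for large, ill-prepared data that are analytic in space. For large angular velocities we use a spectral condition, which holds for every frequency distribution when the noise is at least $3/4$. In that regime neither this condition nor analyticity can be dropped. The limit system is linearly ill-posed for an open dense set of frequency distributions, and for these the limit fails in all Sobolev and non-analytic Gevrey classes.

## 1. Setting and results

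### 1.1 The model

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $e(\theta)=(\cos\theta,\sin\theta)$ and $d>0$. Let $\mu$ be a $\sigma$-finite measure on the angular velocities $W\in\mathbb R$; in [DDM] it is Lebesgue measure. Write $\langle f,g\rangle=\iint fg\,d\theta\,d\mu$. For $f(t,x,\theta,W)$ with $x\in\mathbb T^2$, the kinetic equations of [DDM] are

$$\partial_tf+e(\theta)\cdot\nabla_xf+\beta\,\partial_\theta f=\varepsilon^{-1}Q(f),\tag{1}$$

$$Q(f)=d\,\partial_\theta^2f-\partial_\theta\big[(w-\sin(\theta-\varphi_f+\psi(w)))f\big],\qquad e(\varphi_f)=\Omega_f=\frac{J_f}{|J_f|},\qquad J_f=\langle f,e\rangle .$$

There are two regimes.

* **Small regime:** $(w,\beta)=(0,W)$. Here we assume that $\mu$ has bounded support.
* **Large regime:** $(w,\beta)=(W,0)$. Here the support of $\mu$ is arbitrary.

To define $\psi$, let $\Phi_w$ be the probability density on $\mathbb T$ solving $d\Phi''=((w-\sin\theta)\Phi)'$, and write $\int\Phi_we^{i\theta}d\theta=c(w)e^{i\psi(w)}$ with $c>0$. Put

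$$Lh=dh''-\big((w-\sin(\theta+\psi))h\big)',\qquad M=\Phi_w(\cdot+\psi).$$

Then $LM=0$ and $\int Me^{i\theta}d\theta=c$. The *equilibria* are

$$E(\rho,\varphi)=\rho(W)M(\theta-\varphi),\qquad 0\le\rho\in L^1(\mu),\quad\rho\ne0,\quad\varphi\in\mathbb R.$$

We call $\nu=\rho\mu$ the *frequency distribution*.

Let $\chi$ be the generalized collision invariant [DM, DDM], normalized by $L^*\chi=-\sin\theta$ and $\int M\chi\,d\theta=0$. Define functions of $w$ by

$$(a_1,a_2,a_3)=-\int(1,\cos\theta,\sin\theta)M'\chi\,d\theta,\qquad (a_5,a_6)=\int(\sin\theta,\cos\theta)M\chi\,d\theta,$$

and let $m_i=\int a_i\rho\,d\mu$. With $\Omega=e(\varphi)$, the hydrodynamic system is

$$\begin{aligned}&\partial_t\rho+\nabla\cdot(c\rho\,\Omega)=0,\\ &m_1\partial_t\varphi+(m_2\Omega+m_3\Omega^\perp)\cdot\nabla\varphi+\Omega^\perp\cdot\nabla m_5+\Omega\cdot\nabla m_6=\int\beta a_1\rho\,d\mu .\end{aligned}\tag{2}$$

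Equivalently, $G=(\partial_t+e\cdot\nabla+\beta\partial_\theta)E(\rho,\varphi)$ satisfies

$$\int G\,d\theta=0,\qquad\langle G,\chi(\cdot-\varphi)\rangle=0.\tag{3}$$

These are the conditions from which [DDM] derives the systems SOHR-S and SOHR-L. Our normalization of $\chi$ absorbs their $a_4$ into $a_3$. Their factor $\lambda(W)$ equals $1$, by an integration by parts.

### 1.2 Previous results

Theorems 3.1 and 4.9 of [DDM] derive (2) under the assumption that $f^\varepsilon$ converges and that the convergence is "as regular as needed". Proposition 5.2 there proves linear stability of SOHR-L for even $\nu$, assuming $a_1,a_5>0$, which was checked numerically. Linear stability for general $\nu$ and local well-posedness were left open.

The closest convergence results I know concern models without rotation. They are due to Jiang, Xiong and Zhang [JXZ] and, with a fluid coupling, to Jiang, Luo and Zhang [JLZ]. They treat well-prepared Sobolev data. In the arXiv versions cited here, they work within the class of solutions whose flux $J_{f^\varepsilon}$ is exactly that of the limit. This restriction makes the collision operator linear.

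Local existence for the Vicsek equation at fixed $\varepsilon$ is in [BDM], and its spatially homogeneous relaxation is in [FKM, KM]. The recent work [BF] proves stability of isotropic states for a related model. I know of no convergence theorem for (1).

### 1.3 New results

Let $Y^k=L^1(\mu;H^k(\mathbb T;\mathbb C))$, with norm $\|\cdot\|_k$. Let $D_\sigma=\{x\in\mathbb C^2/2\pi\mathbb Z^2:|\operatorname{Im}x|<\sigma\}$. For $\operatorname{Re}z\ge0$ set

$$K_w(z)=\int\sin\theta\,(z-L)^{-1}(-M')\,d\theta,\qquad K_\nu=\int K_w\,d\nu,$$

where the inverse is taken on functions of mean zero.

An equilibrium is **stable** if $K_\nu$ has no zero in $\operatorname{Re}z\ge0$. This is a condition on the spatially homogeneous problem only. A function $0\le g\in Y^2$ is **attracted** if the solution of $\partial_\tau f=Q(f)$, $f(0)=g$, exists for all $\tau\ge 0$ with $J_f\neq0$ and has a stable equilibrium as a limit point in $Y^2$. By Lemma 7 below, it then converges to that equilibrium.

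**Theorem 1 (hydrodynamic limit).** Consider either regime. Let $f_0:D_{\sigma_0}\to Y^2$ be bounded and holomorphic, with $f_0(x)$ attracted for every real $x$. Let $E(\rho_0(x),\varphi_0(x))$ be its limit under the homogeneous flow. There are $T,C,\gamma,\varepsilon_0>0$ such that the following hold.

(a) System (2) has a unique spatially analytic solution $(\rho,\varphi)$ on $[0,T]$ with data $(\rho_0,\varphi_0)$.

(b) Let $0<\varepsilon\le\varepsilon_0$. Let $f_0^\varepsilon:D_{\sigma_0}\to Y^1$ be holomorphic and nonnegative for real $x$, with $\eta:=\sup_{D_{\sigma_0}}\|f^\varepsilon_0-f_0\|_1\le\varepsilon_0$. Then (1) has a unique real solution $f^\varepsilon\in C([0,T]\times\mathbb T^2;Y^1)$ with datum $f_0^\varepsilon$ and nonvanishing flux. It is nonnegative, and

$$\sup_{x\in\mathbb T^2}\|f^\varepsilon(t,x)-E(\rho,\varphi)(t,x)\|_1\le C\big(\varepsilon+\eta+e^{-\gamma t/\varepsilon}\big),\qquad0\le t\le T.\tag{4}$$

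Every $x$-derivative satisfies a bound of the same form. The exponential term is absent if $f_0$ is a local equilibrium.

**Theorem 2 (scope of the hypothesis).**

(a) In the small regime, for every $d>0$, every $0\le g\in Y^2$ with $J_g\ne0$ is attracted.

(b) In both regimes, the attracted data form a relatively open subset of the nonnegative cone of $Y^2$, containing the stable equilibria.

(c) In the large regime, every equilibrium is stable if $d\ge3/4$. For every $d>0$ there is $R_0>0$ such that all equilibria with $\operatorname{supp}\nu\subset[-R_0,R_0]$ are stable.

(d) In the large regime, there are $d>0$ and $\nu$ with three atoms such that $K_\nu$ has a zero in $\operatorname{Re}z>0$.

The remaining results concern the large regime. Linearize (2) at a constant state $(\rho,0)$ and insert a wave $e^{i(x_1+sx_2-\zeta t)}$ with $\operatorname{Im}\zeta>0$. The first equation gives $\delta\rho=sc\rho\,\delta\varphi/(\zeta-c)$. The second then becomes

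$$\mathcal D_\nu(s,\zeta):=\int\Big[a_2+sa_3-\zeta a_1+\frac{sc\,(sa_5+a_6)}{\zeta-c}\Big]d\nu=0 .$$

Call $\nu$ **non-hyperbolic** if this has a solution with $s\in\mathbb R$ and $\operatorname{Im}\zeta>0$. Multiplying the wave vector by $n$ then gives growth $e^{nt\operatorname{Im}\zeta}$, which is Hadamard ill-posedness.

**Theorem 3 (generic ill-posedness).** Let $d>0$.

(a) We have $a_1(w)>0$ and $a_5(w)>0$ for all $w$. Hence the stability result of [DDM] for even $\nu$ holds without its numerical hypothesis.

(b) For every $R>0$, among the nonzero finite positive measures on $[-R,R]$, the non-hyperbolic ones are open in the weak topology and dense in total variation. In particular, some have smooth densities.

**Theorem 4 (failure of the limit).** Let $E=E(\rho,0)$ be an equilibrium. Suppose that $\nu$ is non-hyperbolic, or that $K_\nu$ has a zero in $\operatorname{Re}z>0$. There are $C_0,\delta_0,\varepsilon_*>0$ with the following property. For every $\sigma>0$ and $\varepsilon=\varepsilon_*/n$, $n\in\mathbb N$, equation (1) has a nonnegative solution on $[0,C_0\sigma]\times\mathbb T^2$, analytic in $x$, such that

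$$\sup_{D_\sigma}\|f^\varepsilon(0)-E\|_1\le e^{-\sigma/\varepsilon},\qquad\|\Omega_{f^\varepsilon}(C_0\sigma)-e(0)\|_{L^1(\mathbb T^2)}\ge\delta_0 .$$

In the second case $f^\varepsilon$ can be taken independent of $x$.

Take $\sigma=1/|\log\varepsilon|$. The spatial Fourier coefficients of $f^\varepsilon(0)-E$ at $\xi\in\mathbb Z^2$ are at most $e^{-\sigma/\varepsilon-\sigma|\xi|}$. So the data tend to the constant state $E$ faster than any power of $\varepsilon$, in every spatial Sobolev norm and every Gevrey norm of index greater than $1$. Nevertheless the mean direction deviates by order one at times tending to $0$.

By Theorems 2(c) and 3(b), this happens for every $d>0$ at some *stable* equilibria. Thus analyticity cannot be relaxed to these classes in Theorem 1. By Theorem 2(d), stability cannot be dropped either.

I do not decide whether analyticity is needed in the small regime, nor the borderline case where the rightmost zeros of $K_\nu$ are imaginary. Theorem 4 concerns strong convergence.

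**Methods.** Analytic spaces were used for the Euler limit of the Boltzmann equation by Nishida [N2] and Ukai–Asano [UA]. We use Nagumo-type weights, as in [Wa]. The cancellation in Lemma 5 is due to Frouvelle and Liu [FL]. Using an instability to disprove a singular limit follows Grenier [Gr] and Han-Kwan–Hauray [HH]. The main step here is Lemma 7, which needs neither an entropy nor conservation of momentum.

## 2. Linear estimates uniform in $w$

**Lemma 5.** Let $\alpha(\tau)$ be real and continuous, let $k\ge0$ be an integer, and let $\partial_\tau h=dh''-((w-\sin(\theta-\alpha))h)'$. Then $\|h(\tau)\|_{H^k}\le C\|h(0)\|_{H^k}$. If $h(0)$ has mean zero, then

$$\|h(\tau)\|_{H^k}+\min(1,\tau)^{1/2}\|h(\tau)\|_{H^{k+1}}\le Ce^{-d\tau}\|h(0)\|_{H^k}.$$

The constant depends only on $d$ and $k$.

*Proof.* Put $A=d\partial_\theta^2-w\partial_\theta$. The semigroup $e^{\tau A}$ is the heat semigroup composed with a translation. It is a contraction on $H^k$, and its norm $H^{k-1}\to H^k$ is at most $C(1+\tau^{-1/2})$, uniformly in $w$. Duhamel's formula and the singular Gronwall lemma give the bounds for $\tau\le1$, for every integer $k$, including negative ones.

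The coefficients $h_n=\int he^{in\theta}d\theta$ satisfy

$$\dot h_n=(-dn^2+inw)h_n+\tfrac n2(e^{i\alpha}h_{n-1}-e^{-i\alpha}h_{n+1}).\tag{5}$$

If $h_0=0$, the coupling terms telescope and

$$\frac{d}{d\tau}\sum_{n\ne0}\frac{|h_n|^2}{|n|}=-2d\sum_{n\neq0}|n||h_n|^2 .$$

So the $H^{-1/2}$ norm decays at least like $e^{-d\tau}$. Smoothing on $[\tau-1,\tau]$ gives the estimate for $\tau\ge1$. For general $h$, subtract the mean. This adds a bounded smooth source of mean zero. ∎

Consequently $L^{-1}=-\int_0^\infty e^{\tau L}d\tau$ maps mean-zero functions in $H^k$ to $H^{k+1}$, uniformly in $w$. The identity

$$\int h\chi\,d\theta=-\int\sin\theta\;L^{-1}\Big(h-M\!\int h\Big)d\theta\tag{6}$$

shows that $\chi$ is bounded in $L^2$ uniformly in $w$.

With $V=(w\theta+\cos\theta)/d$, we have $\Phi_w(\theta)\propto\int_\theta^{\theta+2\pi}e^{V(\theta)-V(s)}ds$. Substituting $s=\theta+\pi-2u$ gives

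$$\Phi_w(\theta)\propto\int_{-\pi/2}^{\pi/2}\exp\Big(\frac2d\big(wu+\cos u\,\cos(\theta-u)\big)\Big)du.\tag{7}$$

Thus $\Phi_w$ is a mixture of von Mises densities of concentration at most $2/d$. It follows that $M\ge e^{-4/d}/2\pi$, and that $M$ is entire in $\theta$ and bounded on strips uniformly in $w$. Hence the $a_i$ are bounded, and $E$ extends to an entire map $L^1(\mu)\times\mathbb C\to Y^k$.

**Proof of Theorem 3(a).** By (7), $\int\Phi_we^{i\theta}d\theta$ is a positive multiple of

$$\int_{-\pi/2}^{\pi/2}e^{2wu/d}\,I_1\big(\tfrac2d\cos u\big)\,e^{iu}du,$$

where $I_1$ is the modified Bessel function. Its real part is positive, so indeed $c>0$, and we may take $|\psi|<\pi/2$. Moreover, $\tan\psi$ is the mean of $\tan u$ under the probability density proportional to $e^{2wu/d}I_1(\frac2d\cos u)\cos u$. Therefore

$$\partial_w\tan\psi=\tfrac2d\operatorname{Cov}(u,\tan u)>0.$$

The function $v=(\partial_w\Phi_w)(\cdot+\psi)$ solves $Lv=M'$. Hence

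$$a_1=\int v\sin\theta\,d\theta=\operatorname{Im}\big(e^{-i\psi}\partial_w(ce^{i\psi})\big)=c\,\partial_w\psi>0.$$

Finally, $\int ML^*(\chi^2)\,d\theta=0$ gives $a_5=d\int M\chi'^2d\theta>0$. ∎

## 3. The forced homogeneous equation

Extend $\Omega_f=J_f/\sqrt{J_f\cdot J_f}$ holomorphically to the set $\operatorname{Re}(J_f\cdot J_f)>0$, the dot product being bilinear. On this set $Q=A+B$, where

$$B(f)=\partial_\theta\big[(\Omega_{f,1}\sin(\theta+\psi)-\Omega_{f,2}\cos(\theta+\psi))f\big]$$

is holomorphic from $Y^k$ to $Y^{k-1}$. Write $p=(\rho,\varphi)$. By analytic continuation, $Q(E(p))=0$ for complex $p$ near any equilibrium parameter.

We consider mild solutions, defined through $e^{\tau A}$, of

$$\partial_\tau f=Q(f)-\varepsilon\beta\,\partial_\theta f+S,\qquad f(0)=g.\tag{8}$$

They are unique and exist locally. If a solution exists on $[0,\tau_0]$, then it exists for all nearby $(g,\varepsilon,S)\in Y^k\times\mathbb C\times L^1(0,\tau_0;Y^k)$ and depends holomorphically on them. This follows from the implicit function theorem, since the linearized Duhamel equation is a Volterra equation with integrable kernel.

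Fix an equilibrium $E(p_*)$, rotated so that $p_*=(\rho,0)$. Put

$$j=\int c\,d\nu,\qquad q=-\rho M',\qquad\ell(h)=\langle h,\sin\theta\rangle/j.$$

Then $\ell$ is the derivative of $f\mapsto\varphi_f$ at $E(p_*)$, and $\ell(q)=1$. Let $L_\varphi$ be $L$ with $\theta-\varphi$ in place of $\theta$ in its coefficient. Differentiating $L_\varphi E(\rho,\varphi)=0$ in $\varphi$ gives

$$\mathcal Lh:=DQ(E(p_*))h=Lh-\ell(h)Lq,\qquad Lq=\rho\,(\cos(\theta+\psi)M)' .$$

Note that $Lq$ belongs to every $Y^k$. Since $m_1>0$, we can define

$$\Pi h=\Big(\int h\,d\theta,\ \langle h,\chi\rangle/m_1\Big).$$

This is a left inverse of $DE(p_*)$.

**Lemma 6.** If $E(p_*)$ is stable, then $e^{\tau\mathcal L}\to DE(p_*)\Pi$ in operator norm on $Y^k$ as $\tau\to\infty$.

*Proof.* The operator $\mathcal L$ vanishes on the range of $DE(p_*)$. So it suffices to treat data $h^0$ with $\Pi h^0=0$ and $\|h^0\|_k\le1$. With $y=\ell(h)$,

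$$h(\tau)=e^{\tau L}h^0-\int_0^\tau y(s)e^{(\tau-s)L}Lq\,ds.\tag{9}$$

Set $\Gamma(\tau)=\ell(e^{\tau L}q)$ and $y_0(\tau)=\ell(e^{\tau L}h^0)$. Applying $\ell$ gives $y+\Gamma'*y=y_0$. Since $\Gamma(0)=1$, integration gives $\Gamma*y=y_1:=\int_0^\tau y_0$.

By (6), $\int_0^\infty y_0=\langle h^0,\chi\rangle/j=0$. Lemma 5 therefore gives $|y_0|+|y_1|\le Ce^{-d\tau}$. Adding the two equations,

$$y+(\Gamma+\Gamma')*y=y_0+y_1,\qquad1+\widehat{(\Gamma+\Gamma')}(z)=(1+z)K_\nu(z)/j,$$

where the hat denotes the Laplace transform.

The Paley–Wiener theorem [GLS, Ch. 2, Thm 4.1] states that if $a\in L^1(0,\infty)$ and $1+\hat a$ has no zero in $\operatorname{Re}z\ge0$, then there is $r\in L^1(0,\infty)$ such that $y+a*y=g$ implies $y=g-r*g$. It applies by stability. So $y$ is bounded and tends to $0$, uniformly in $h^0$. By (9) and Lemma 5, so does $\|h(\tau)\|_k$. ∎

**Lemma 7.** Let $\mathcal K\subset Y^2$ be a compact set of attracted data and let $k\in\{1,2\}$. There are $\delta,\gamma,C>0$ with the following property. Suppose that $\varepsilon\ge0$ and

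$$\operatorname{dist}_{Y^k}(g,\mathcal K)<\delta,\qquad\|S\|_{L^1(0,\tau_1;Y^k)}<\delta,\qquad\varepsilon(1+\tau_1)<\delta .$$

Then (8) has a solution on $[0,\tau_1]$ with $\|f\|_k\le C$ and $\operatorname{Re}(J_f\cdot J_f)\ge1/C$. The map $(g,S)\mapsto f\in C([0,\tau_1];Y^k)$ is holomorphic and $C$-Lipschitz.

If $\varepsilon=0$ and $S=0$, then $\|f(\tau)-E(p_\infty)\|_k\le Ce^{-\gamma\tau}$ for some $p_\infty$.

The point is that $C$ does not depend on $\tau_1$.

*Proof.* By compactness it suffices to work near one $g_*\in\mathcal K$. Let $E(p_*)$ be its stable limit point. Extend $S$ by zero.

Let $\Psi$ be the time-$\tau_*$ map of $\partial_\tau f=Q(f)$, and put

$$\Theta(p,h)=\Psi(E(p)+h)-E(p+\Pi h).$$

Then $\Theta(p,0)=0$. By Lemma 6 we can fix $\tau_*\ge1$ with $\|\partial_h\Theta(p_*,0)\|\le1/4$. Hence there is $r>0$ such that $\|\Theta(p,h)\|_k\le\frac12\|h\|_k$ whenever $\|p-p_*\|,\|h\|_k\le r$.

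Let $t_n=t_0+n\tau_*$ and $e_n=\varepsilon+\|S\|_{L^1(t_n,t_{n+1};Y^k)}$. Suppose that $f(t_n)=E(p_n)+h_n$ with $\|p_n-p_*\|,\|h_n\|_k,e_n\le r$. If $r$ is small, the local theory continues the solution to $t_{n+1}$, within distance $C(\|h_n\|_k+e_n)$ of $E(p_n)$. Set $p_{n+1}=p_n+\Pi h_n$ and $h_{n+1}=f(t_{n+1})-E(p_{n+1})$. Then

$$\|h_{n+1}\|_k\le\tfrac12\|h_n\|_k+Ce_n.$$

Start with $p_0=p_*$. Summing over the steps needed to cover $[t_0,\tau_1]$ gives, as long as the induction continues,

$$\sup_n\|p_n-p_*\|+\sum_n\|h_n\|_k\le C\Big(\|h_0\|_k+\sum_ne_n\Big)\le C(\|h_0\|_k+2\delta).$$

This constant is independent of $t_0$ and $\tau_1$. First choose $t_0$ so that the unforced orbit of $g_*$ is very close to $E(p_*)$ at time $t_0$. Then choose $\delta$ small, using continuous dependence on $[0,t_0]$. The right side is then less than $r$, and the induction closes.

This proves existence, holomorphy and the uniform bounds. After halving $\delta$, Cauchy's estimate in the Banach variable $(g,S)$ gives the Lipschitz bound for nearby pairs. For distant pairs it follows from boundedness. If all $e_n$ vanish, then $\|h_n\|_k\le2^{-n}\|h_0\|_k$, which gives the last assertion. ∎

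## 4. Proof of Theorem 1

Apply Lemma 7 to $\mathcal K=f_0(\mathbb T^2)$. The change of variable $t=\varepsilon\tau$ preserves the $L^1$ norm of the source. So for $\varepsilon+t<\delta$, the problem

$$\partial_tf+\beta\partial_\theta f=\varepsilon^{-1}Q(f)+S,\qquad f(0)=g,$$

has a holomorphic solution operator $\Sigma(g,S)$ on the domain given by the lemma. Uniformly in $\varepsilon$,

$$\|\Sigma(g,S)(t)-\Sigma(\tilde g,\tilde S)(t)\|_1\le C\Big(\|g-\tilde g\|_1+\int_0^t\|S-\tilde S\|_1\Big).\tag{10}$$

We shall choose $\sigma\le\sigma_0/2$ small, then $\Lambda$ large, then $\varepsilon_0$ small.

**Step 1: the limit system.** For $x$ in a thin strip, Lemma 7 with $k=2$ gives the homogeneous solution $f^{\rm hom}(\tau,x)$ starting at $f_0(x)$. It converges exponentially and uniformly to $E_0=E(\rho_0,\varphi_0)$. Thus $\rho_0=\int f_0\,d\theta$ and $e(\varphi_0)=\Omega_{E_0}$ are holomorphic in $x$.

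By Theorem 3(a), $m_1$ is bounded away from zero on a thin strip. So (2) is a quasilinear first-order system with holomorphic coefficients for the periodic unknown $(\rho-\rho_0,\varphi-\varphi_0)$, which takes values in $L^1(\mu)\times\mathbb C$. On a small ball of bounded holomorphic functions, its right side is Lipschitz from $D_s$ to $D_{s'}$ with constant $C/(s-s')$. Under this condition the abstract Cauchy–Kovalevskaya theorem [N1] gives a unique local solution.

This proves (a). Shrinking $\sigma$ and $T_0$, we may assume that $p=(\rho,\varphi)$ has bounded derivatives on $[0,T_0]\times D_{2\sigma}$ and that $|\operatorname{Im}\varphi|$ is small there.

**Step 2: the kinetic solution.** Put $\Delta(t,x)=\sigma-|\operatorname{Im}x|-\Lambda t$, and work on the region $\{t\ge0,\ \Delta>0\}$. Let $\mathcal B$ be the set of continuous $Y^1$-valued functions $S$ on this region that are holomorphic in $x$, real for real $x$, and satisfy $\|S\|_1\le C_1\Delta^{-1/2}$. It is complete for the metric $\sup\Delta^2\|S-\tilde S\|_1$.

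For $S\in\mathcal B$ we have $\int_0^t\|S\|_1\le2C_1\sqrt\sigma/\Lambda<\delta$ if $\Lambda$ is large. We can therefore define

$$f(\cdot,x)=\Sigma\big(f_0^\varepsilon(x),S(\cdot,x)\big),\qquad\mathcal TS=-e\cdot\nabla f .$$

Cauchy's estimate on discs of radius $\Delta/2$ gives $\|\nabla S\|_1\le CC_1\Delta^{-3/2}$. By (10) and the chain rule,

$$\|\mathcal TS\|_1\le C\Big(1+\int_0^t\|\nabla S\|_1\Big)\le C\big(\sqrt\sigma+C_1/\Lambda\big)\Delta^{-1/2}.$$

So $\mathcal T$ maps $\mathcal B$ to itself if $C_1=2C\sqrt\sigma$ and $\Lambda\ge2C$.

If $\|S-\tilde S\|_1\le N\Delta^{-2}$, then (10) gives $\|f-\tilde f\|_1\le CN/(\Lambda\Delta)$. Cauchy's estimate then gives $\|\mathcal TS-\mathcal T\tilde S\|_1\le CN/(\Lambda\Delta^2)$. Hence $\mathcal T$ is a contraction for large $\Lambda$, independently of $\varepsilon$. Its fixed point yields a solution $f^\varepsilon$ of (1) with nonvanishing flux.

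**Step 3: an approximate solution.** For small $|\operatorname{Im}\varphi|$, a Neumann series inverts $L_\varphi$ on mean-zero functions, uniformly in $w$ and holomorphically in $\varphi$. With $G$ as in (3), set $f_1=L_\varphi^{-1}G$. This function and its first derivatives in $(t,x)$ are bounded in $Y^2$.

For real $x$, (3) and (6) give $\langle f_1,\sin(\theta-\varphi)\rangle=0$. Therefore

$$DQ(E(p))f_1=L_\varphi f_1=G.$$

This identity extends to complex $x$ by analyticity. Put

$$E_1=E(p(t))+\varepsilon f_1,\qquad U=f^{\rm hom}(t/\varepsilon)-E_0,\qquad f^a=E_1+U.$$

On $D_\sigma$ we have $\|U\|_2+\|\nabla U\|_2\le Ce^{-\gamma t/\varepsilon}$ and $\|E_1-E_0\|_2\le C(t+\varepsilon)$. The residual of $f^a$ in (1) is

$$\mathcal R=\varepsilon(\partial_t+e\cdot\nabla+\beta\partial_\theta)f_1+(e\cdot\nabla+\beta\partial_\theta)U-\varepsilon^{-1}(R_1+R_2),$$

where

$$R_1=Q(E_1)-\varepsilon DQ(E(p))f_1,\qquad R_2=B(E_1+U)-B(E_0+U)-B(E_1)+B(E_0).$$

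The term $R_1$ is a second-order Taylor remainder of $B$, so $\|R_1\|_1\le C\varepsilon^2$.

By Lemma 7, both $E_0$ and $E_0+U$ lie in the set $\{\|f\|_2\le C,\ \operatorname{Re}(J_f\cdot J_f)\ge1/C\}$. The map $DB$ is bounded and Lipschitz on a uniform neighbourhood of this set. Since $t+\varepsilon\le\sigma/\Lambda+\varepsilon_0$ is small, we may integrate $DB$ in the direction $E_1-E_0$ from both points. This gives $\|R_2\|_1\le C(t+\varepsilon)e^{-\gamma t/\varepsilon}$. Altogether,

$$\int_0^t\|\mathcal R\|_1\le C\varepsilon .$$

**Step 4: comparison.** We have $f^a=\Sigma(f_0+\varepsilon f_1(0),\,-e\cdot\nabla f^a+\mathcal R)$, since this source has $L^1$ norm at most $C(\sigma/\Lambda+\varepsilon)<\delta$. The quantity $N=\sup\Delta\|f^\varepsilon-f^a\|_1$ is finite. By (10) and Cauchy's estimate,

$$\|f^\varepsilon-f^a\|_1\le C(\varepsilon+\eta)+CN\int_0^t\Delta^{-2}\le C(\varepsilon+\eta)+\frac{CN}{\Lambda\Delta}.$$

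For large $\Lambda$ it follows that $N\le C(\varepsilon+\eta)$. With $T=\sigma/(2\Lambda)$ we obtain (4) on all of $D_{\sigma/4}$, and hence also for $x$-derivatives. If $f_0$ is a local equilibrium, then $U=0$.

**Step 5: sign and uniqueness.** For real $x$ and almost every $W$, the function $f^\varepsilon$ solves a linear Fokker–Planck equation whose drift is continuous in $t$ and smooth in $(x,\theta)$. By duality with the backward Kolmogorov equation, the $L^1$ solutions of this equation are given by a positive, $L^1$-contractive propagator. Hence $f^\varepsilon\ge0$.

Let $\tilde f$ be another solution in the stated class. Then $\tilde f-f^\varepsilon$ solves the same linear equation, with a source bounded by $C\varepsilon^{-1}|\Omega_{\tilde f}-\Omega_{f^\varepsilon}|(|\tilde f|+|\partial_\theta\tilde f|)$. Its $L^1(dx\,d\theta\,d\mu)$ norm is at most $C_\varepsilon\|\tilde f-f^\varepsilon\|_{L^1}$. Gronwall's lemma gives $\tilde f=f^\varepsilon$. ∎

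## 5. Proof of Theorem 2

### Small frequencies and openness

For $w=0$ we have $-M'=M\sin\theta/d$ and $L(Mu)=ML^*u$. The operator $-L^*$ is self-adjoint in $L^2(M\,d\theta)$ and positive definite on the complement of the constants. Hence

$$K_0(z)=\int\frac{d\varpi(\lambda)}{z+\lambda}\tag{11}$$

for a nonzero positive measure $\varpi$ supported in $(0,\infty)$. In particular $\operatorname{Re}K_0>0$ on $\operatorname{Re}z\ge0$, so all equilibria of the small regime are stable.

With $\Gamma_w(\tau)=\int\sin\theta\,e^{\tau L}(-M')\,d\theta$, we have

$$(1+z)K_w(z)=c(w)+\int_0^\infty e^{-z\tau}(\Gamma_w+\Gamma_w')\,d\tau .$$

By Lemma 5 and dominated convergence, this is uniformly bounded, and it is continuous in $w$ uniformly on $\operatorname{Re}z\ge0$. It tends to $c(w)>0$ as $|z|\to\infty$. So stability is equivalent to $\inf_{\operatorname{Re}z\ge0}|(1+z)K_\nu|>0$, which is an open condition on $\rho\in L^1(\mu)$.

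The homogeneous flow conserves $\rho$, so Lemma 7 now gives (b). Continuity at $w=0$ gives the second assertion of (c).

### Part (a)

This is a multi-species form of the relaxation results [FKM, KM]. While $J_f\neq0$, each $W$-slice solves the equation of Lemma 5 with $w=0$ and $\alpha=\varphi_f$. So $f$ stays nonnegative and bounded in $Y^2$. With $\bar f=\int f\,d\mu$,

$$\frac d{d\tau}|J_f|=-d|J_f|+\int\sin^2(\theta-\varphi_f)\bar f\,d\theta\ge-d|J_f|.$$

Hence the solution is global. For $\tau>0$ the function $\bar f$ is smooth and positive. Writing $M_f=M(\cdot-\varphi_f)$,

$$\frac d{d\tau}\Big(d\int\bar f\log\bar f\,d\theta-|J_f|\Big)=-4d^2\int M_f\Big|\partial_\theta\sqrt{\bar f/M_f}\Big|^2d\theta .$$

The functional on the left is bounded below. So along some sequence $\tau_n\to\infty$ the right side tends to $0$ and $\varphi_f\to\varphi_*$ modulo $2\pi$. Then $\bar f(\tau_n)\to\bar\rho M(\cdot-\varphi_*)$ uniformly, where $\bar\rho=\int\rho\,d\mu$. The convergence also holds in $H^2$, because $\bar f(\tau_n)$ is bounded in $H^3$.

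Finally, $f-(\rho/\bar\rho)\bar f$ has mean zero in $\theta$ and solves the same linear equation. It tends to $0$ in $Y^2$ by Lemma 5. Thus $f(\tau_n)\to E(\rho,\varphi_*)$.

### A formula for $K_w$

For $\operatorname{Re}z\ge0$ and $n\ge1$, define the continued fractions

$$r_n(z)=\frac1{b_n(z)+r_{n+1}(z)},\qquad b_n(z)=2\Big(\frac zn+dn-iw\Big).$$

The map $u\mapsto1/(b_n+u)$ preserves the closed right half-plane and is $(2dn)^{-2}$-Lipschitz there. So the fractions converge, with $\operatorname{Re}r_n\ge0$ and $|r_n|\le1/(2dn)$.

The products $v_n=r_1\cdots r_n$, with $v_0=1$, solve $b_nv_n+v_{n+1}-v_{n-1}=0$. A rapidly decaying solution of this recursion is determined by its zeroth term, by the telescoping in Lemma 5. So (5) gives $\int\Phi_we^{in\theta}d\theta=v_n(0)$.

Let $h=(z-L)^{-1}(-M')$, and write $\int he^{in(\theta+\psi)}d\theta=2iy_n$. By (5),

$$b_n(z)y_n+y_{n+1}-y_{n-1}=v_n(0),\qquad y_0=0.$$

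Multiply by $(-1)^{n-1}v_n(z)$ and sum over $n\ge1$. This gives $y_1=\sum_{n\ge1}(-1)^{n-1}v_n(z)v_n(0)$. Since $v_1(0)=ce^{i\psi}$ and $L$ is real, we obtain

$$K_w(z)=c\big(F(z)+\overline{F(\bar z)}\big),\qquad F=r_1(z)(1-P_2H),\tag{12}$$

where $P_n=r_n(z)r_n(0)$ and $H=1-P_3+P_3P_4-\cdots$.

### Part (c) for $d\ge3/4$

The identity $b_1(z)=2b_2(z)-b_2(0)-2d$ gives

$$\frac1{r_1(z)}=\frac2{r_2(z)}-\frac1{r_2(0)}-2d-2r_3(z)+r_3(0)+r_2(z).$$

Therefore

$$\Big|\frac{P_2}{r_1(z)}\Big|\le\frac3{4d}+\frac{2d+3/(4d)}{16d^2}\le\frac{23}{18},\qquad|H|\le\frac1{1-(6d)^{-2}}\le\frac{81}{77}.$$

The product of these two bounds is less than $3/2\le2d$. Since $\operatorname{Re}(1/r_1)\ge2d$,

$$\operatorname{Re}F\ge|r_1|^2\big(2d-|P_2/r_1||H|\big)>0.$$

So $\operatorname{Re}K_w>0$ for every $w$, and every equilibrium is stable.

### Part (d)

Let $\kappa=1/100$ and $\omega=-i+\kappa(1+5i)$. For large $w$ take

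$$d=\kappa/w,\qquad z=2iw+\omega/w,$$

so that $\operatorname{Re}z>0$. We use the following fact, proved by induction on truncated fractions: if $|b_n|\ge b\ge2$ for all $n\ge n_0$, then $|r_n|\le2/b$ for all $n\ge n_0$. It gives

$$r_3(z)=\frac{3i}{2w}+O(w^{-3}),\qquad r_3(0)=\frac i{2w}+O(w^{-3}),\qquad H=1+\frac3{4w^2}+O(w^{-4}),$$

$$\frac1{r_2(z)}=\frac{i/2+5\kappa(1+i)}w+O(w^{-3}),\qquad r_2(0)=\frac i{2w}\Big(1+\frac{1/4-2i\kappa}{w^2}+O(w^{-4})\Big).$$

Also $b_1=b_1(z)=2iw\,(1-i(\omega+\kappa)w^{-2})$. Hence

$$b_1F(z)=1-\frac{1+b_1r_2(0)H}{1+b_1/r_2(z)}=1-\frac{i\kappa(4+5i)}{10i\kappa(1+i)w^2}+O(w^{-4})=1-\frac{9+i}{20w^2}+O(w^{-4}).$$

Thus $\operatorname{Im}F(z)\sim-1/(2w)$ and $\operatorname{Re}F(z)\sim(\kappa-\frac1{40})w^{-3}$.

At $\bar z$ we have $b_1(\bar z)=-6iw+2(\bar\omega+\kappa)/w$ and $r_2(\bar z)=i/(4w)+O(w^{-3})$. The term $r_1P_2H$ there has real part $O(w^{-5})$. So $\operatorname{Im}F(\bar z)\sim1/(6w)$ and $\operatorname{Re}F(\bar z)\sim\kappa/(9w^3)$.

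By (12), $\operatorname{Re}K_w(z)\sim-c/(72w^3)$ and $\operatorname{Im}K_w(z)\sim-2c/(3w)$. Consequently

$$\arg K_w(z)=-\frac\pi2-\frac{1+o(1)}{48w^2},\qquad\text{while}\qquad\arg(z+d)=\frac\pi2-\frac{1+o(1)}{100w^2}.$$

Fix a large $w$, and with it $d$ and $z$. For a second frequency $w'\to\infty$, (12) gives $K_{w'}(z)/c(w')=(z+d)/w'^2+O(w'^{-3})$. So for large $w'$, $\arg K_{w'}(z)$ lies in $(0,\pi/2)$ and exceeds $\arg K_w(z)$ by more than $\pi$. By (11), $\arg K_0(z)\in(-\pi/2,0)$.

The three angular gaps between $K_w(z)$, $K_0(z)$ and $K_{w'}(z)$ are therefore all less than $\pi$. So a combination of these numbers with positive weights vanishes. The weights define $\nu$. ∎

## 6. Proof of Theorem 3(b)

**Openness.** The integrand of $\mathcal D_\nu$ is bounded and continuous in $w$, locally uniformly in $\operatorname{Im}\zeta>0$. So weak convergence of $\nu$ implies locally uniform convergence of $\mathcal D_\nu(s,\cdot)$. This function is not identically zero, since $m_1>0$. By Hurwitz's theorem, its zeros persist under small changes of $\nu$, and also of $s$.

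**The coefficients.** The functions $c$ and $a_6$ are real-analytic in $w$, by (6) and (7). The reflection $\theta\mapsto-\theta$ shows that $c$ is even and $a_6$ is odd. We claim that $c$ is not constant and $a_6\not\equiv0$.

Let $w\to\infty$. From $wM'=dM''+(\sin(\theta+\psi)M)'$ we get $M=1/2\pi+O(1/w)$ in every $H^k$. Hence $c\to0$. Next, $u=L^{-1}(M(\cos\theta-c))$ is bounded in every $H^k$ and satisfies

$$wu'=du''+(\sin(\theta+\psi)u)'-M(\cos\theta-c).$$

So $u=O(1/w)$ in every $H^k$, and then $wu\to-\sin\theta/2\pi$. By (6), $wa_6=-w\int u\sin\theta\,d\theta\to1/2$. This proves the claim.

**Density.** Given $\nu$, choose $w_0\in(0,R)$ such that, with $c_0=c(w_0)$,

$$a_6(w_0)\ne0,\qquad c'(w_0)\neq0,\qquad\nu\{c=c_0\}=0,\qquad\int(a_2-c_0a_1)\,d\nu\ne0 .$$

Each condition excludes at most countably many $w_0$. For $\eta>0$ and $w_1$ near $w_0$, put

$$\tilde\nu=\nu|_{\{|c-c_0|>\eta\}}+\eta(\delta_{w_0}+\delta_{-w_1}).$$

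Fix $\eta$ small. Then $\tilde\nu$ is as close to $\nu$ in total variation as we wish, and the number $A_0=\int(a_2-c_0a_1)\,d\tilde\nu$, evaluated at $w_1=w_0$, is nonzero. Let $B_0=\eta c_0a_6(w_0)\neq0$.

Let $w_1\to w_0$ from the side on which $\Delta:=c(w_1)-c_0$ is positive. For real $\alpha$, locally uniformly in $\operatorname{Im}u>0$,

$$\mathcal D_{\tilde\nu}(\alpha\Delta,\;c_0+u\Delta)\longrightarrow A_0+\alpha B_0\Big(\frac1u-\frac1{u-1}\Big).$$

For $\alpha=-A_0/(2B_0)$ the limit is $A_0\big(1+\frac1{2u(u-1)}\big)$, which vanishes at $u=(1+i)/2$. By Hurwitz's theorem, $\tilde\nu$ is non-hyperbolic for such $w_1$ close enough to $w_0$. ∎

## 7. Proof of Theorem 4

Writing $f=\rho\tilde f$, we may assume that $\mu=\nu$ and $\rho=1$. We work in $X^k=L^\infty(\nu;H^k)\subset Y^k$.

**Resolvents.** For $\xi\in\mathbb R^2$, the operator $L-i\xi\cdot e$ generates a contraction semigroup on $L^1(\mathbb T)$. By short-time smoothing as in Lemma 5, its norm $L^2\to H^1$ is at most $C_\xi(1+\tau^{-1/2})$, uniformly in $w$. So

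$$R(z,\xi)=(z+i\xi\cdot e-L)^{-1}:X^0\to X^1$$

exists for $\operatorname{Re}z>0$. The inequality

$$\operatorname{Re}\int\bar u\,(z+i\xi\cdot e-L)u\,d\theta\ge d\|u'\|_{L^2}^2+(\operatorname{Re}z-\tfrac12)\|u\|_{L^2}^2$$

gives $\|R(z,\xi)\|\le C(\operatorname{Re}z)^{-1/2}$ for $\operatorname{Re}z\ge1$, uniformly in $\xi$.

The operator $\mathcal L$ is a rank-one perturbation of $L$. So for $\operatorname{Re}z>0$, the operator $z+i\xi\cdot e-\mathcal L$ has a bounded inverse $X^0\to X^1$ unless $1+\ell(R(z,\xi)Lq)=0$. In that case it has the null vector $h=-R(z,\xi)Lq$, with $\ell(h)=1$, and we call $(z,\xi)$ a *growing mode*. For large $\operatorname{Re}z$ there are no growing modes, and the inverses are bounded uniformly in $(z,\xi)$.

**A growing mode exists.** If $K_\nu(z)=0$ with $\operatorname{Re}z>0$, then $1+\ell(R(z,0)Lq)=zK_\nu(z)/j=0$. In this case take $\xi_0=0$ and $\varepsilon_*=1$.

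Suppose instead that $\mathcal D_\nu(s,\zeta_0)=0$ with $\operatorname{Im}\zeta_0>0$. By Section 6 we may take $s$ rational. For small $\eta>0$ and $\zeta$ near $\zeta_0$, put

$$z=-i\eta\zeta,\qquad\xi_0=\eta(1,s),\qquad\mathsf T=i(\cos\theta+s\sin\theta-\zeta).$$

We look for $h=q+\alpha M+\eta g$, with $\alpha=\alpha(W)$ and $\int g\,d\theta=0$, solving $\eta\mathsf Th=Lh-Lq$. This equation reads $Lg=\mathsf Th$, and is equivalent to

$$\alpha=\frac{sc-i\eta\int\mathsf Tg\,d\theta}{\zeta-c},\qquad g=L^{-1}\mathsf T(q+\alpha M+\eta g).$$

Since $|\zeta-c|\ge\operatorname{Im}\zeta$, a Neumann series solves this system in $X^1$, holomorphically in $(\eta,\zeta)$ near $(0,\zeta_0)$.

The remaining condition $\ell(h)=1$ is $\ell(g)=0$. At $\eta=0$, (6) gives

$$j\,\ell(g)=-\langle\mathsf T(q+\alpha M),\chi\rangle=-i\,\mathcal D_\nu(s,\zeta).$$

By Hurwitz's theorem, $\ell(g)$ has a zero $\zeta$ near $\zeta_0$ for each small $\eta>0$. This gives a growing mode, since $\operatorname{Re}z=\eta\operatorname{Im}\zeta>0$. Fix such an $\eta$. As $s$ is rational, $\xi_0\in\varepsilon_*\mathbb Z^2$ for some $\varepsilon_*>0$.

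**An exact nonlinear solution.** Among the growing modes with wave vector in $\mathbb Z\xi_0$, choose $(\lambda,\xi)$ with $\operatorname{Re}\lambda$ greater than half the supremum of their real parts. Let $h$ be its null vector, with $\ell(h)=1$. For integers $m,l\ge0$ with $m+l\ge2$, the inverses

$$\mathcal G_{ml}=\big(m\lambda+l\bar\lambda+i(m-l)\xi\cdot e-\mathcal L\big)^{-1}:X^0\to X^1$$

then exist. They are uniformly bounded, because only finitely many have $(m+l)\operatorname{Re}\lambda$ below any given constant.

Write $Q(M+u)=\mathcal Lu+\mathcal N(u)$. The map $\mathcal N:X^1\to X^0$ is holomorphic near $0$ and vanishes to second order. It is therefore a sum of $n$-linear maps, $n\ge2$, of norm at most $C^n$.

Consider power series $u=\sum_{m+l\ge1}u_{ml}Z_1^mZ_2^l$, with norm $\sum\|u_{ml}\|_{X^1}$. By the multilinear bounds, $\mathcal N$ maps the ball of small radius $r$ to summable series with coefficients in $X^0$ and no terms of degree below two. Its Lipschitz constant on this ball is $O(r)$. For small $\delta>0$, the contraction principle thus solves

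$$u_{10}=\delta h,\qquad u_{01}=\delta\bar h,\qquad u_{ml}=\mathcal G_{ml}\,\mathcal N(u)_{ml}\quad(m+l\ge2).$$

The solution has norm $O(\delta)$, and its terms of degree at least two have total norm $O(\delta^2)$. Uniqueness gives $u_{lm}=\overline{u_{ml}}$.

Let $C_0=(1+|\xi|)/\operatorname{Re}\lambda$, and define $f^\varepsilon=M+u(Z_1,Z_2)$ with

$$Z_1=\tfrac12e^{(\lambda(t-C_0\sigma)+i\xi\cdot x)/\varepsilon},\qquad Z_2=\tfrac12e^{(\bar\lambda(t-C_0\sigma)-i\xi\cdot x)/\varepsilon}.$$

For $\varepsilon=\varepsilon_*/n$ this function is periodic in $x$. For real $x$ and $t\le C_0\sigma$ it is real, and termwise differentiation shows that it solves (1). For small $\delta$ its flux does not vanish, and it is positive because $M\ge e^{-4/d}/2\pi$.

At $t=0$ and $x\in D_\sigma$ we have $|Z_1|,|Z_2|\le e^{-\sigma/\varepsilon}$. This gives the first bound when $\delta$ is small. At $t=C_0\sigma$,

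$$\varphi_{f^\varepsilon}=\ell(u)+O(\delta^2)=\delta\cos(\xi\cdot x/\varepsilon)+O(\delta^2).$$

The mean of $|\cos(\xi\cdot x/\varepsilon)|$ over $\mathbb T^2$ is at least $2/\pi$. Fixing $\delta$ small gives the second bound, with $\delta_0$ independent of $\varepsilon$ and $\sigma$. If $\xi_0=0$, the solution does not depend on $x$. ∎
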